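\documentclass[twocolumn,amssymb,amsmath,letterpaper,nofootinbib]{revtex4}

\begin{document}

\title{Path Integrated Distances in Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, Khosravi's path integrated distance is computed from a sum over actual paths, in place of a uniform measure on their lengths. The sum runs over all broken geodesics with $n$ vertices in a convex region of a $D$-dimensional Riemannian or Lorentzian manifold, and the segments may have any causal character. We prove that for small $l_p$ the quantum distance between space-like or light-like separated points exceeds $l_*=n(D-1)l_p/2$, uniformly down to coincidence. We also find the leading curvature correction at coincidence. In flat space the distance is given in closed form, and the bound holds for all pairs of points and all $l_p$. It survives the continuum limit $n\to\infty$ at fixed $nl_p$, where it is attained. For the sum over time-like paths in Minkowski space, the same $l_*$ is the least upper bound on the correction to the proper time.
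\end{abstract}
\maketitle

\section{Introduction:}
Many approaches to quantum gravity suggest that distances cannot be arbitrarily small \cite{Hossenfelder}. In curved spacetime this idea is usually implemented through a zero-point length. One postulates a modified weight for short paths \cite{Pad97,Isidro} or a modified geodesic interval \cite{Kothawala,Stargen}, and then studies the consequences, for instance for the focusing of geodesics \cite{CKP}.

Khosravi \cite{Khosravi} proposed that a minimal length may instead follow from the ordinary Feynman weight. He defined the quantum distance $l_Q$ as the modulus of the average path length $s$ with weight $e^{-is/l_p}$. For space-like points at classical distance $l_C$ he found
\begin{equation}\label{old}
l_Q^2=l_C^2+l_p^2 .
\end{equation}
The derivation replaces the sum over paths by $\int_{l_C}^\infty ds$, and this leaves three problems. First, all lengths are counted equally, so neither the dimension nor the curvature enters. Second, the lower limit assumes that a space-like geodesic is the shortest space-like path. This is true locally within a spatial slice but false in spacetime: a path from $(0,-L)$ to $(0,L)$ through $(t,0)$ has length $2\sqrt{L^2-t^2}$. Third, only paths of a single causal character are admitted, a restriction that \cite{Khosravi} expects can be removed.

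Sums over paths weighted by length have been studied for other purposes. Piecewise linear paths are a classical regularization of the Euclidean propagator \cite{ADJ}, and Riemannian integrals over broken geodesics with a real weight occur in the theory of magnitude \cite{Hashimoto}. Padmanabhan \cite{Pad21} extracted an effective density of paths from the Euclidean propagator, with the zero-point length added as a postulate. Koch and Mu\~noz \cite{Koch} summed over paths in Minkowski space with a different measure, leaving out those that mix causal characters.

Here we address all three problems. We sum over every broken geodesic with $n$ vertices, using the volume measure for each vertex, and prove that
\begin{equation}\label{main}
l_Q>l_*\equiv\tfrac12\,n(D-1)\,l_p .
\end{equation}
The precise statements are Theorem 1 for flat space and Theorem 2 for an arbitrary smooth metric. Theorem 3 treats the sum over time-like paths. To our knowledge, no minimal length has previously been derived from such a sum. The tools are known ones: the proper-time representation of Schwinger and DeWitt \cite{DeWitt}, the composition of short-time kernels used in time slicing \cite{Fujiwara,Baer,Fukushima}, and Nicholson's formula for Bessel functions \cite{Watson}.

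\section{Integration over broken geodesics:}
Let $g$ be a smooth metric in $D\ge2$ dimensions with signature $(+,\dots,+)$ or $(-,+,\dots,+)$. The first case describes a spatial slice. Let $U$ be a convex open set, that is, a normal neighbourhood of each of its points. Every point lies in such a set. Any $x,y\in U$ are joined by a unique geodesic in $U$, and $\xi=\exp_x^{-1}y$ is smooth in $(x,y)$ \cite{ONeill}. Put $\sigma^2(x,y)=g(\xi,\xi)$ and choose the root
\begin{equation}\label{root}
\sigma=|\sigma|\ \ (\sigma^2\ge0),\qquad \sigma=-i|\sigma|\ \ (\sigma^2<0).
\end{equation}
Fix $n\ge1$ and set $k=1/l_p$. The broken geodesic with vertices $x_1,\dots,x_n$ from $x_0=A$ to $x_{n+1}=B$ has length $s=\sum_{j=0}^n\sigma(x_j,x_{j+1})$. We define
\begin{gather}
Z=\int\prod_{j=1}^n\chi(x_j)\,dV(x_j)\;e^{-iks},\label{Z}\\
\langle s\rangle=i\,\partial_k\ln Z,\qquad l_Q=|\langle s\rangle| .\nonumber
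\end{gather}
The end points range over a compact set $\mathcal K\subset U$. The infrared cutoff $\chi\in C_c^\infty(U)$ equals one near every geodesic segment that joins two points of $\mathcal K$. There is no short-distance cutoff.

The integral converges absolutely, and no rotation of the metric is involved. With (\ref{root}), a time-like segment of proper time $\tau$ has weight $e^{-\tau/l_p}$. The opposite sign is used in \cite{Khosravi} for purely time-like paths, whose proper time is bounded. We return to that sum in Sec.~\ref{time}.\footnote{The measure $ds$ of \cite{Khosravi} is what (\ref{Z}) gives, without cutoff, for one vertex on a line, if the vertex is kept outside the interval $AB$.}

We use the notation
\begin{gather*}
m=\tfrac12 n(D-1),\qquad \nu=\tfrac12\,[\,n(D+1)+1\,],\\
F_\mu(\zeta)=2^{1-\mu}\zeta^\mu K_\mu(\zeta),\qquad F_\mu(0)=\Gamma(\mu),
\end{gather*}
where $K_\mu$ is the modified Bessel function. Thus $l_*=ml_p$ and $nD=m+\nu-\frac12$. The aim of this section is the following expansion.

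\medskip
\noindent\textbf{Proposition.} \emph{There are a constant $C\ne0$ and smooth functions $c_j(A,B)$, independent of $\chi$, such that as $k\to\infty$}
\begin{equation}\label{exp}
Z\sim C\,k^{-nD}\sum_{j\ge0}c_j(A,B)\,(ik^2)^{-j}F_{\nu+j}(ik\sigma),
\end{equation}
\emph{where $\sigma=\sigma(A,B)$. With enough terms kept, the remainder and any given number of its $k$-derivatives are smaller than any prescribed power of $1/k$, uniformly on $\mathcal K\times\mathcal K$. Moreover $c_0>0$, $c_0(A,A)=1$, and}
\begin{equation}\label{c1}
c_1(A,A)=\frac{iq}{6}R(A),\quad q=\frac{n(D+1)}{(n+1)(D+1)+2},
\end{equation}
\emph{with $R$ the Ricci scalar. In flat space $c_0=1$ and all other $c_j$ vanish.}

\medskip
The uniformity is essential, because a minimal length concerns the region $k|\sigma|\lesssim1$. There the usual semiclassical expansion in $1/(k\sigma)$ fails.

\subsection{proper time}
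For $\mu\ge\frac12$, real $\sigma^2$, and $\kappa$ in the open fourth quadrant, the standard integral for $K_\mu$ gives
\begin{align}
I_\mu(\kappa^2)&\equiv\int_0^\infty t^{\mu-1}e^{-i(\kappa^2t+\sigma^2/4t)}\,dt\nonumber\\
&=(i\kappa^2)^{-\mu}F_\mu(i\kappa\sigma).\label{I}
\end{align}
The second line defines $I_\mu$ for $\kappa>0$ as well, and $dI_\mu/d\kappa^2=-iI_{\mu+1}$. By (\ref{root}), $\zeta=i\kappa\sigma$ has $\mathrm{Re}\,\zeta\ge0$. In this half plane the asymptotics of $K_\mu$ give
\begin{equation}\label{Fbound}
|F_\mu(\zeta)|\le \mathrm{const}\,(1+|\zeta|)^{\mu-1/2}.
\end{equation}

Let $a(t)$ be smooth on $[0,\infty)$, with compact support and Taylor coefficients $a_{(j)}$ at $t=0$. Define
\begin{equation*}
\mathcal I_\mu[a]=\int_0^\infty t^{\mu-1}e^{-i(k^2t+\sigma^2/4t)}a(t)\,dt .
\end{equation*}
We claim that, uniformly for bounded $\sigma^2$,
\begin{equation}\label{lem}
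\mathcal I_\mu[a]=\sum_{j<J}a_{(j)}I_{\mu+j}(k^2)+O(k^{-\mu-J}).
\end{equation}
To see this, extend $e^ta(t)$ to a smooth compactly supported function on the line. Its Fourier representation gives $a(t)=\int\hat a(\omega)e^{-i(\omega-i)t}d\omega$ for $t\ge0$, with $\hat a$ rapidly decreasing. Hence
\begin{equation*}
\mathcal I_\mu[a]=\int\hat a(\omega)\,I_\mu(k^2+\omega-i)\,d\omega .
\end{equation*}
Since $|I_\mu(k^2+\omega-i)|\le\Gamma(\mu)$, the region $|\omega|>k^2/2$ contributes $O(k^{-\infty})$. On the rest, expand $I_\mu$ about $k^2$ with $J$ terms. By (\ref{I}) and (\ref{Fbound}), the Taylor remainder is at most a constant times
\begin{equation*}
|\omega-i|^J\,k^{-2(\mu+J)}(1+k|\sigma|)^{\mu+J-1/2}.
\end{equation*}
Finally, $\int\hat a(\omega)[-i(\omega-i)]^jd\omega=j!\,a_{(j)}$, and the tails of these moments are $O(k^{-\infty})$. This proves (\ref{lem}).

The estimate is uniform for smooth compact families of amplitudes. The expansion may also be differentiated in $k$, because $\partial_k\mathcal I_\mu[a]=-2ik\,\mathcal I_{\mu+1}[a]$ and $I_\mu(k^2)$ obeys the same rule.

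Now take $\psi\in C_c^\infty([0,\infty))$ equal to one near $t=0$. Since $F_{1/2}(\zeta)=\sqrt\pi e^{-\zeta}$, Eq.~(\ref{lem}) gives
\begin{equation}\label{seg}
e^{-ik\sigma}=\frac{e^{i\pi/4}}{\sqrt\pi}\,k\,\mathcal I_{1/2}[\psi]+O(k^{-\infty}),
\end{equation}
uniformly across the light cone. The factors in (\ref{Z}) are bounded and the domain is compact. We may therefore use (\ref{seg}) for every segment, at the cost of $O(k^{-\infty})$ in $Z$ and its $k$-derivatives.

\subsection{adding a vertex}
We show by induction on $n$ that, for end points $x,y$ in compact subsets of $U$,
\begin{equation}\label{ind}
Z=C_n\,k^{n+1}\,\mathcal I_\nu[a_n(\cdot,x,y)]+O(k^{-\infty}).
\end{equation}
Here $C_n\neq0$, and $a_n(t,x,y)$ is smooth on $[0,\infty)\times U\times U$ and vanishes for large $t$. For $n=0$ this is (\ref{seg}), with $a_0=\psi$.

For the induction step, let $z$ be the last vertex. Write the proper times before and after it as $ut$ and $(1-u)t$, and put $h=u(1-u)t$. Then
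\begin{equation*}
\frac{\sigma^2(x,z)}{ut}+\frac{\sigma^2(z,y)}{(1-u)t}=\frac{\sigma^2(x,y)}{t}+\frac{\Phi}{h},
\end{equation*}
where
\begin{equation*}
\Phi=(1-u)\sigma^2(x,z)+u\,\sigma^2(z,y)-u(1-u)\sigma^2(x,y).
\end{equation*}
The integrals converge absolutely, so we may do the $z$-integral first. Collecting the powers of $t$, $u$ and $1-u$ gives (\ref{ind}) with
\begin{align}
a_n&=\mathbb E\big[\psi((1-u)t)\,b_n\big],\label{rec}\\
b_n&=\gamma\,h^{-D/2}\!\int e^{-i\Phi/4h}\,a_{n-1}(ut,x,z)\,\chi(z)\,dV(z).\nonumber
\end{align}
Here $\mathbb E$ is the average over $u\in[0,1]$ with density proportional to $u^{n\alpha-1}(1-u)^{\alpha-1}$, and $\alpha=(D+1)/2$. The constant $\gamma$ is fixed by $\gamma h^{-D/2}\int e^{-iw^2/4h}d^Dw=1$, where $w^2$ is the flat quadratic form with the signature of $g$. Clearly $a_n$ vanishes for large $t$. It remains to prove that $b_n$ is smooth, including at $t=0$ and at $u=0,1$.

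The gradient of the phase is
\begin{equation*}
\nabla_z\Phi=-2\,[\,(1-u)\exp_z^{-1}x+u\exp_z^{-1}y\,].
\end{equation*}
By convexity it vanishes only at the point $z_u=\exp_x(u\xi)$ of the geodesic from $x$ to $y$, and $\Phi(z_u)=0$. At $u=0$ and $u=1$ the Hessian is $2g$.

For $0<u<1$, parametrize the broken geodesic $xzy$ by $[0,1]$, with $z$ at parameter $u$. Its velocity jumps at $z$ by $-\nabla_z\Phi/[2u(1-u)]$. A vector in the kernel of the Hessian would therefore give an unbroken Jacobi field vanishing at $x$ and $y$. This is impossible in a convex set. So the Hessian is nondegenerate for all $u\in[0,1]$, and by continuity it has the signature of $g$.

We now apply stationary phase with parameters \cite{Hormander}. Away from $z_u$, integration by parts gives a contribution that vanishes to infinite order at $h=0$, together with all its derivatives. Near $z_u$, the Morse lemma supplies coordinates $w$, locally smooth in $(u,x,y)$, in which $\Phi=w^2$. For a smooth compactly supported amplitude $f$,
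\begin{equation}\label{gauss}
\gamma h^{-D/2}\!\int e^{-iw^2/4h}f(w)\,d^Dw=\!\int\! e^{ihp^2}\hat f(p)\,\frac{d^Dp}{(2\pi)^D}.
\end{equation}
The right side is smooth in $h$ up to $h=0$, and smooth in any parameters of $f$. Substituting $h=u(1-u)t$ shows that $b_n$ is smooth, which completes the induction.

Applying (\ref{lem}) to (\ref{ind}), and using $n+1-2\nu=-nD$, we obtain (\ref{exp}). The $c_j$ are the Taylor coefficients of $a_n(t,A,B)$ at $t=0$. By (\ref{gauss}), they involve only derivatives of the integrand at the points $z_u$. Induction then shows that they depend only on the metric near the geodesic $AB$, where $\chi=1$.

In particular, at $t=0$,
\begin{equation*}
b_n=a_{n-1}(0,x,z_u)\,\big|\det\big(\tfrac12g^{-1}\mathrm{Hess}\,\Phi\big)\big|^{-1/2},
\end{equation*}
so $c_0>0$. In flat space $\Phi=(z-z_u)^2$ exactly, and induction gives $a_n=1+O(t^\infty)$.

\subsection{the curvature term}
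Use normal coordinates at $x$, so that $y$ has coordinates $\xi$, and put $w=z-u\xi$. Count $\xi$ and $w$ as order one and $t$ as order two. The standard expansions of $\sigma^2$ and of the volume element \cite{DeWitt} give
\begin{align*}
\Phi&=w^2-\tfrac u3R_{acbd}\,w^a\xi^cw^b\xi^d+O(5),\\
dV&=\big[1-\tfrac16R_{ab}z^az^b+O(3)\big]\,d^Dz .
\end{align*}
We claim that
\begin{equation*}
a_n=1+q_nY+O(3),\quad Y=\tfrac1{12}R_{ab}\xi^a\xi^b+\tfrac i6\,tR,
\end{equation*}
where $q_0=0$.

The Taylor coefficients of $b_n$ are Gaussian moments, with $\langle w^aw^b\rangle=-2ih\,g^{ab}$. At second order there are three contributions:
\begin{align*}
\text{phase:}&\quad \tfrac16\,uR_{ab}\xi^a\xi^b,\\
\text{volume:}&\quad -\tfrac16\,u^2R_{ab}\xi^a\xi^b+\tfrac i3\,hR,\\
\text{amplitude:}&\quad q_{n-1}u^2\,Y .
\end{align*}
The first two add up to $2u(1-u)Y$. Averaging over $u$ as in (\ref{rec}),
\begin{equation*}
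q_n=\frac{n(n\alpha+1)\,q_{n-1}+2n\alpha}{(n+1)[(n+1)\alpha+1]} .
\end{equation*}
The solution is $q_n=n\alpha/[(n+1)\alpha+1]$. This gives (\ref{c1}) and completes the proof of the Proposition.

\section{Integration over distances:}
In flat space the cutoff can be removed. Take $\chi=1$ near the origin and replace $\chi(x)$ by $\chi(x/L)$. By scaling, $Z$ becomes $L^{nD}Z(kL;A/L,B/L)$. At fixed $k$, the Proposition shows that as $L\to\infty$ this converges, with its $k$-derivatives, to
\begin{equation}\label{Z0}
Z_0=C\,k^{-nD}F_\nu(ik\sigma).
\end{equation}
In Euclidean signature this is the familiar Bessel form of a convolution of exponentials. Here it also holds for the unrestricted Minkowski sum, for every pair of events. Since $(\zeta^\nu K_\nu)'=-\zeta^\nu K_{\nu-1}$, the mean length is exactly
\begin{equation}\label{s0}
\langle s\rangle_0=-inD\,l_p+\sigma\,\frac{K_{\nu-1}(i\sigma/l_p)}{K_\nu(i\sigma/l_p)} .
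\end{equation}

\subsection{space-like separations}
Let $\sigma=l_C\ge0$. We first give the flat-space replacement for (\ref{old}).

\medskip
\noindent\textbf{Theorem 1.} \emph{In Euclidean or Minkowski space, for all $n\ge1$, $l_p>0$ and $l_C\ge0$,}
\begin{equation}\label{sand}
l_*^2+\max\{0,\,l_C^2-\nu^2l_p^2\}<l_Q^2\le l_C^2+(nD\,l_p)^2 .
\end{equation}
\emph{The upper bound is attained at $l_C=0$.}

\medskip
\noindent\emph{Proof.} At $l_C=0$, Eq.~(\ref{s0}) gives $l_Q=nDl_p>l_*$. For $r=l_C/l_p>0$ we have $F_\nu(ir)\propto r^\nu H(r)$, where $H=J_\nu-iY_\nu$ is the Hankel function. Put $M=|H|$. The Wronskian of $J_\nu$ and $Y_\nu$ gives
\begin{equation*}
\frac{rH'}{H}=-Q-iP,\qquad Q=-\frac{rM'}{M},\qquad P=\frac{2}{\pi M^2}.
\end{equation*}
Therefore
\begin{equation}\label{PQ}
\langle s\rangle_0=l_p\,\big[\,P-i\,(m+Q-\tfrac12)\,\big].
\end{equation}

Nicholson's formula (\cite{Watson}, \S13.73) reads
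\begin{equation*}
M^2=\frac8{\pi^2}\int_0^\infty K_0(2r\sinh\theta)\cosh2\nu\theta\,d\theta .
\end{equation*}
With $v=r\sinh\theta$ it becomes
\begin{equation*}
rM^2=\frac8{\pi^2}\int_0^\infty K_0(2v)\,\frac{\cosh2\nu\theta}{\cosh\theta}\,dv .
\end{equation*}
As $2\nu>1$, the ratio increases with $\theta$, while $\theta$ decreases with $r$ at fixed $v$. So $rM^2$ has a negative derivative and tends to $2/\pi$. This means that $Q>\frac12$ and $P<r$. We also use the classical inequality $M^2<2/(\pi\sqrt{r^2-\nu^2})$ for $r>\nu$ (\cite{Watson}, \S13.74), which says $P^2>r^2-\nu^2$. The lower bound in (\ref{sand}) follows from (\ref{PQ}).

For the upper bound, Bessel's equation gives
\begin{equation*}
rQ'=Q^2-\nu^2+r^2-P^2>Q^2-\nu^2 .
\end{equation*}
If $Q\ge\nu$ at some point, then $Q$ increases from there on. This contradicts $Q\to\frac12$ at infinity. Hence $m+Q-\frac12<nD$, and $P<r$ finishes the proof. $\square$

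\medskip
At large $r$ the standard expansion of $M$ \cite{DLMF} gives $P^2=r^2-\nu^2+\frac14+O(r^{-2})$ and $Q=\frac12+O(r^{-2})$. Thus
\begin{equation*}
l_Q^2=l_C^2-\big[n^2D+\tfrac12n(D+1)\big]l_p^2+O(l_p^4/l_C^2).
\end{equation*}
So the minimal length survives when the paths are counted, but the particular law (\ref{old}) does not. The correction at large distance even has the opposite sign.

The quantum area $|\langle s^2\rangle|$ of \cite{Khosravi} also has a lower bound in flat space. Put $y=r^2-\nu^2$ and $c=m^2-\frac14+2mQ$, so that $c>m^2$. From $\langle s^2\rangle_0=-Z_0''/Z_0$ and Bessel's equation,
\begin{equation*}
|\langle s^2\rangle_0|^2=l_p^4\,\big[(c-y)^2+4m^2P^2\big].
\end{equation*}
The bracket exceeds $m^4$ for $y\le0$. Using $P^2>y$, it exceeds $(m^2+y)^2$ for $0<y\le m^2$, and $4m^4$ for $y>m^2$. Hence $|\langle s^2\rangle_0|>l_*^2$.

We now come to the main result. Let $\langle s\rangle_0$ denote (\ref{s0}) evaluated at the geodesic distance $l_C$ of the curved metric.

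\medskip
\noindent\textbf{Theorem 2.} \emph{Fix any smooth Riemannian or Lorentzian metric, together with $U$, $\mathcal K$, $\chi$ and $n$. There are constants $\Lambda,l_0>0$ with the following property. For $l_p<l_0$ and all $A,B\in\mathcal K$ with $\sigma^2(A,B)\ge0$, we have $Z\neq0$ and}
\begin{equation}\label{curved}
|\langle s\rangle-\langle s\rangle_0|\le\Lambda\,l_p^2\,(l_p+l_C),\qquad l_Q>l_* .
\end{equation}
\emph{At coincidence,}
\begin{equation}\label{coin}
l_Q(A,A)=nD\,l_p+\tfrac13\,q\nu\,R(A)\,l_p^3+O(l_p^5).
\end{equation}

\noindent\emph{Proof.} Put $\lambda=l_p+l_C$, which is bounded on $\mathcal K\times\mathcal K$ for bounded $l_p$. For $\mu\ge\nu$, the function $F_\mu(ir)$ is continuous on $r\ge0$. It has no zeros there, since $J_\mu$ and $Y_\mu$ have no common zero. Its behaviour at $r=0$ and $r=\infty$ then gives, uniformly in $r\ge0$,
\begin{gather*}
|F_\mu(ir)|\asymp(1+r)^{\mu-1/2},\\
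r\,\partial_r\ln F_\mu(ir)=-ir+O(1).
\end{gather*}
Consider the ratios
\begin{equation*}
\rho_j=(ik^2)^{-j}F_{\nu+j}(ikl_C)/F_\nu(ikl_C).
\end{equation*}
The first estimate gives $\rho_j=O((l_p\lambda)^j)$. In $k\partial_k\ln\rho_j$ the terms $-ir$ cancel, so $k\partial_k\rho_j$ obeys the same bound.

Next, $|Z_0|\ge\mathrm{const}\,k^{-nD}$ and $\partial_k\ln Z_0=O(1)$, while $c_0$ has a positive minimum on $\mathcal K\times\mathcal K$. With enough terms in (\ref{exp}) we may therefore write
\begin{equation*}
Z=c_0Z_0\,(1+\rho),\qquad \rho=\sum_{1\le j<J}\frac{c_j}{c_0}\,\rho_j+O(k^{-4}),
\end{equation*}
with the same error after applying $k\partial_k$. Both $\rho$ and $k\partial_k\rho$ are $O(l_p\lambda)$. Thus $Z\ne0$ for small $l_p$, and
\begin{equation*}
\langle s\rangle-\langle s\rangle_0=\frac{i\,\partial_k\rho}{1+\rho}=O(l_p^2\lambda).
\end{equation*}

The quantity $(|\langle s\rangle_0|-l_*)/\lambda$ is a continuous function of $r\in[0,\infty)$ alone. By Theorem 1 it is positive and tends to one. It therefore has a positive lower bound $\delta$, and
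\begin{equation*}
l_Q\ge l_*+(\delta-\Lambda l_p^2)\,\lambda>l_*
\end{equation*}
once $\Lambda l_p^2<\delta$.

Finally, at $A=B$ we have $\rho_1=\nu/(ik^2)$. By (\ref{c1}), $\rho=q\nu R/(6k^2)+O(k^{-4})$, and differentiation gives (\ref{coin}). $\square$

\medskip
Equation (\ref{coin}) can be checked directly for $n=1$ in Riemannian signature. The path then goes out a distance $\varrho$ and returns. The area of the geodesic sphere is proportional to $\varrho^{D-1}[1-R\varrho^2/(6D)+\dots]$. Integrating against $e^{-2ik\varrho}$ gives $\rho=(D+1)R/(24k^2)$ at leading order, in agreement with $q\nu=(D+1)/4$.

\subsection{light-like separations}
Theorem 2 includes distinct points on a light ray, for which $l_C=0$. It gives
\begin{equation*}
l_Q=nD\,l_p+O(l_p^3).
\end{equation*}
The vanishing correction found in \cite{Khosravi} is thus a consequence of admitting only null paths, which have measure zero in (\ref{Z}). In the full sum, light-like separated points and coincident points have the same quantum distance at leading order.

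\subsection{time-like separations}\label{time}
Let $A$ and $B$ be separated by proper time $T$ in Minkowski space. For the unrestricted sum, Eq.~(\ref{s0}) gives
\begin{equation*}
l_Q=nD\,l_p+T\,\frac{K_{\nu-1}(T/l_p)}{K_\nu(T/l_p)}>l_* .
\end{equation*}
Together with Theorem 1, this proves (\ref{main}) for every pair of events in flat spacetime.

The time-like prescription of \cite{Khosravi} is different. It keeps only time-like paths, and weights the total proper time $\tau$ by $e^{+\tau/l_p}$. We implement it with future-directed broken geodesics, again using the volume measure for the $n$ vertices. The domain is bounded and the weight is positive.

\medskip
\noindent\textbf{Theorem 3.} \emph{For this sum in Minkowski space,}
\begin{equation*}
0<T-\langle\tau\rangle<\min\{T,\,l_*\},
\end{equation*}
\emph{and $T-\langle\tau\rangle\to l_*$ as $T/l_p\to\infty$.}

\medskip
\noindent\emph{Proof.} Work in the frame where $A$ and $B$ lie on the time axis, and fix the times of the vertices. Their spatial positions form a vector $\mathbf y$ with $2m$ components. It ranges over a bounded convex neighbourhood of the origin. The deficit $E=T-\tau$ is
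\begin{equation*}
E=\sum_{j=0}^n\Big(\Delta t_j-\sqrt{\Delta t_j^2-|\Delta\mathbf y_j|^2}\,\Big),
\end{equation*}
and $0<E<T$ almost everywhere.

Each term is a power series in $|\Delta\mathbf y_j|^2$, with positive coefficients and no constant term. Along a ray of radial coordinate $\varrho=|\mathbf y|$ we therefore have $\varrho\,\partial_\varrho E\ge2E$. Integrating from the origin to the boundary,
\begin{align*}
0&<\int\partial_\varrho\big(\varrho^{2m}e^{-kE}\big)\,d\varrho\\
&\le\int(2m-2kE)\,e^{-kE}\varrho^{2m-1}d\varrho .
\end{align*}
Integration over the directions and the times gives $\langle E\rangle<m/k=l_*$.

For the limit, scale to $T=1$, put $\mathbf y=\mathbf w/\sqrt k$, and let $k\to\infty$. Then $kE\ge E_2$ and $kE\to E_2$, where $E_2=\sum_j|\Delta\mathbf w_j|^2/(2\Delta t_j)$. Both $e^{-kE}$ and $kEe^{-kE}$ are bounded by $e^{-E_2/2}$, which is integrable over $\mathbf w$ and the times. By dominated convergence, $k\langle E\rangle$ tends to the Gaussian mean of $E_2$. In $2m$ variables this mean is $m$. $\square$

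\section{The continuum limit and the ``space-like/time-like'' duality}
The bound $l_*$ grows linearly with the number of vertices. A continuum limit therefore requires $l_p$ to be rescaled. We set $l_p=\ell/n$ with $\ell$ fixed, so that the weight is $e^{-ins/\ell}$. A rescaling of the exponent, to compensate for the growth of the number of paths, was anticipated in a footnote of \cite{Khosravi}. Now $l_*=(D-1)\ell/2$ is independent of $n$, and $\nu l_p\to l_1\equiv(D+1)\ell/2$.

Debye's asymptotic forms (\cite{DLMF}, \S10.19(ii)) state that, as $\nu\to\infty$ with $r/\nu\to w$,
\begin{equation*}
\frac{rH'}{\nu H}\to
\begin{cases}-\sqrt{1-w^2},&0<w<1,\\[2pt] -i\sqrt{w^2-1},&w>1.\end{cases}
\end{equation*}
Inserting this in (\ref{PQ}) gives the flat-space continuum limit
\begin{equation}\label{cont}
\lim_{n\to\infty}l_Q=
\begin{cases}l_*+\sqrt{l_1^2-l_C^2},&l_C<l_1,\\[3pt] \sqrt{l_*^2+l_C^2-l_1^2},&l_C>l_1.\end{cases}
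\end{equation}
For $l_C>l_1$ this saturates the lower bound in (\ref{sand}). Letting $l_C\to l_1$ shows that the constant $(D-1)/2$ in (\ref{main}) cannot be replaced by any larger constant independent of $n$. In four dimensions the continuum minimal length is $3\ell/2$. It is reached at $l_C=5\ell/2$, whereas coincident points have $l_Q=4\ell$.

The correspondence between quantum and statistical averages noted in \cite{Khosravi} now takes a quantitative form. At fixed $n$ and large separation, Eq.~(\ref{PQ}) and Theorem 3 give
\begin{equation*}
\langle s\rangle_0\simeq l_C-il_*,\qquad \langle\tau\rangle\simeq T-l_* .
\end{equation*}
Both are equipartition laws, in which each of the $n(D-1)$ transverse coordinates of the path contributes $l_p/2$. The large-distance averages $l_C-il_p$ and $T-l_p$ of \cite{Khosravi} correspond to exactly two transverse modes. Equipartition is only asymptotic, but the theorems show that its value is an exact bound at every separation in flat space.

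\section{Conclusions}
In this paper we showed that a minimal length follows from the unmodified weight $e^{-is/l_p}$ when broken geodesics are counted with the volume measure. It requires neither a restriction on the causal character of the paths nor a minimizing property of space-like geodesics. For small $l_p$ the bound $l_Q>n(D-1)l_p/2$ holds for space-like and light-like pairs in any smooth geometry, within compact parts of convex regions. The infrared cutoff drops out to all orders, and the Ricci scalar gives the first correction at coincidence. In flat space the bound holds for all pairs and is attained in the continuum limit.

Several questions remain open. The threshold $l_0$ in Theorem 2 depends on $n$, so the limit (\ref{cont}) is established only in flat space. Time-like separated end points were also treated only in flat space. Finally, Theorem 2 implies that two light rays keep a nonzero quantum separation where they cross in a regular region, as proposed in \cite{Khosravi}. Its constants depend on the metric and its derivatives, however, so it does not show that curvature singularities are removed.

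\end{document}
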